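\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\length}{\ell_S}
\newcommand{\reflength}{\ell_T}
\DeclareMathOperator{\depth}{dp}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\gap}{gap}

\newcommand{\PatA}{\underline{5}\,\underline{24}\,\underline{13}}
\newcommand{\PatB}{\underline{4}\,\underline{25}\,\underline{13}}
\newcommand{\PatC}{\underline{31}\,\underline{42}}
\newcommand{\PatD}{\underline{24}\,\underline{13}}

\title{Prefixes, crossings, and shallow permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

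\begin{abstract}
Berman and Tenner proved that a permutation is shallow exactly when its image under the fundamental bijection avoids three vincular patterns. We give a short, self-contained proof. We build the permutation by reading that image one letter at a time, and show that each letter increases the gap in the Diaconis--Graham inequality by twice the number of ``crossings'' that it completes. This yields both the pattern characterization and Berman and Tenner's exact formula for the gap.
\end{abstract}

\maketitle

\section{Introduction}

Three classical ways to measure the disorder of a permutation $\sigma$ are its length $\length(\sigma)$, its reflection length $\reflength(\sigma)$, and its total displacement
$$\dis(\sigma) = \sum_{i=1}^n |\sigma(i) - i|.$$
Half of the last of these is the \emph{depth} $\depth(\sigma)$ of Petersen and Tenner \cite{PT}. Diaconis and Graham \cite{DG} showed that $\length(\sigma) + \reflength(\sigma) \le \dis(\sigma)$, and asked when equality holds.

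\begin{definition}
The \emph{gap} of $\sigma$ is
$$\gap(\sigma) := \dis(\sigma) - \length(\sigma) - \reflength(\sigma).$$
We call $\sigma$ \emph{shallow} when $\gap(\sigma) = 0$; that is, when $\depth(\sigma) = (\length(\sigma) + \reflength(\sigma))/2$.
\end{definition}

The question now has several answers. Hadjicostas and Monico \cite{HM} described shallow permutations recursively. Woo \cite{woo} identified them with the unlinked permutations of Cornwell and McNew \cite{CM1}, who later expressed the gap through the Euler characteristic of a link \cite{CM2}. Our subject is the answer of Berman and Tenner \cite[Theorem 4.7]{BT}: a permutation is shallow if and only if its image under the fundamental bijection avoids $\PatA$, $\PatB$, and $\PatC$. Elizalde, Quail, and Rombach \cite[Theorem 3.9]{EQR} recently deduced from that theorem a further characterization, by cycle-avoidance.

The only earlier proof of the pattern characterization that we know is the original one. It introduces arrow patterns, uses them to write separate formulas for reflection length, depth, and length, and then compares the formulas. The hardest is the one for length \cite[Theorem 4.5]{BT}, proved by repeatedly removing the smallest non-fixed letter from its cycle. That letter can lie in the middle of the word, where it interferes with pattern occurrences, and so the proof needs a six-case injection followed by a bijection.

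We also proceed one transposition at a time, as do \cite{BT} and \cite{HM} (where the letter removed is $n$). What is new is the choice of letter: we always work at the \emph{right end} of the word produced by the fundamental bijection. Earlier occurrences are then never disturbed, so there is nothing to match up. We also follow the gap itself, and need no pattern formula for any of the three statistics. The proof uses only the textbook facts recalled in Section~\ref{sec:definitions}. In particular, the Diaconis--Graham inequality is a consequence and not an input.

Section~\ref{sec:definitions} fixes notation. In Section~\ref{sec:gap} we compute the gap (Theorem~\ref{thm:gap}), and in Section~\ref{sec:shallow} we read off the pattern characterization (Theorem~\ref{thm:shallow}). Section~\ref{sec:special} specializes to cycles and involutions, and Section~\ref{sec:future} poses a question.

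\section{Definitions and background}\label{sec:definitions}

Let $\symm_n$ be the group of permutations of $\{1, \ldots, n\}$. Recall that $\length(\sigma)$ is the number of inversions in the one-line notation $\sigma(1) \cdots \sigma(n)$, and that $\reflength(\sigma)$ is $n$ minus the number of cycles of $\sigma$. The effect of a transposition on length is well known.

\begin{observation}\label{obs:swap}
Let $z < m$ be two entries in the one-line notation of a permutation, and suppose that exactly $A$ entries lie between them in both position and value. Swapping $z$ and $m$ raises the length by $2A+1$ if $z$ came first, and lowers it by $2A+1$ if $m$ came first.
\end{observation}

Indeed, the pair $\{z,m\}$ accounts for one inversion and each of those $A$ entries for two. Every other entry forms as many inversions with $z$ and $m$ after the swap as before.

The \emph{standard representation} of $\sigma$ is the cycle notation, fixed points included, in which each cycle begins with its maximum and these maxima increase from left to right. Dropping the parentheses leaves a word $\Phi(\sigma)$, and $\Phi$ is the \emph{fundamental bijection} \cite[\S1.3]{EC1}. The cycles of $\sigma$ begin at the left-to-right maxima of $\Phi(\sigma)$, which lets us read $\sigma$ directly from the word.

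\begin{observation}\label{obs:min}
Let $x$ be a letter of $\Phi(\sigma)$ other than the last. Let $b$ be the letter immediately after $x$, and let $a$ be the largest letter weakly to the left of $x$. Then
$$\sigma(x) = \min\{a,b\}.$$
\end{observation}

To see this, note that $a$ begins the cycle containing $x$. If $b < a$ then $b$ continues that cycle and $\sigma(x) = b$. If $b > a$ then $b$ begins the next cycle and $\sigma(x) = a$.

An \emph{occurrence} of a vincular pattern \cite{BS} in a word is a subsequence in the same relative order as the pattern, in which letters sharing an underline are adjacent in the word. A word with no occurrence \emph{avoids} the pattern. Thus
\begin{itemize}
\item an occurrence of $\PatC$ is a subsequence $\underline{xb}\,\underline{yz}$ with $b < z < x < y$, and
\item an occurrence of $\PatA$ or $\PatB$ is a subsequence $\underline{a}\,\underline{xb}\,\underline{yz}$ with $y < x < z < \min\{a,b\}$.
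\end{itemize}

\section{Computing the gap via crossings}\label{sec:gap}

\begin{definition}\label{defn:crossing}
Let $y$ be immediately followed by $z$ in $\Phi(\sigma)$, and let $x$ be a letter to the left of $y$. The triple $(x,y,z)$ is a \emph{crossing} of $\sigma$ if
$$y < x < z < \sigma(x) \qquad \text{or} \qquad y > x > z > \sigma(x).$$
It is \emph{upward} in the first case and \emph{downward} in the second. We say that it \emph{ends} at $z$.
\end{definition}

The name reflects that the arcs $y \to z$ and $x \to \sigma(x)$ cross when drawn on one side of the number line, as in \cite{corteel}. Here, however, such a pair counts only when $x$ precedes $y$ in $\Phi(\sigma)$.

\begin{theorem}\label{thm:gap}
For every $\sigma \in \symm_n$, the gap of $\sigma$ is twice the number of its crossings.
\end{theorem}

\begin{proof}
Write $\Phi(\sigma) = \phi_1 \cdots \phi_n$. Let $\sigma^{(k)} \in \symm_n$ be obtained by erasing $\phi_{k+1}, \ldots, \phi_n$ from the standard representation of $\sigma$ and making those letters fixed points. Then $\sigma^{(1)}$ is the identity, which has gap $0$, and $\sigma^{(n)} = \sigma$. It therefore suffices to show, for $2 \le k \le n$, that $\gap(\sigma^{(k)}) - \gap(\sigma^{(k-1)})$ is twice the number of crossings of $\sigma$ that end at $\phi_k$. Set
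$$\tau := \sigma^{(k-1)}, \qquad y := \phi_{k-1}, \qquad z := \phi_k, \qquad m := \max\{\phi_1, \ldots, \phi_{k-1}\}.$$
By construction, $\tau(y) = m$, and
\begin{equation}\label{eqn:tau}
\begin{aligned}
\tau(x) &= \sigma(x) \le m && \text{if $x$ is to the left of $y$ in $\Phi(\sigma)$,}\\
\tau(x) &= x && \text{if $x$ is to the right of $y$ in $\Phi(\sigma)$.}
\end{aligned}
\end{equation}

If $z > m$, then $z$ begins a new cycle, so $\sigma^{(k)} = \tau$. No crossing ends at $z$, because $y < z$ and $\sigma(x) \le m < z$ for every $x$ to the left of $y$.

Now suppose that $z < m$. Passing from $\tau$ to $\sigma^{(k)}$ replaces the two cycles $(m \cdots y)(z)$, where possibly $y = m$, by the single cycle $(m \cdots y\ z)$. Thus $\reflength$ increases by $1$. In one-line notation, the entry $m$ in position $y$ is swapped with the entry $z$ in position $z$, so $\dis$ increases by
$$|y-z| + (m-z) - (m-y) = |y-z| + (y-z).$$
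Among the integers $x$ strictly between $y$ and $z$, let $A$ be the number with $\tau(x) > z$ and $B$ the number with $\tau(x) < z$. Since $\tau(z) = z$, we have $A + B + 1 = |y-z|$. Each such $x$ has $\tau(x) < m$, by \eqref{eqn:tau} together with $x < m = \tau(y)$, so this is the same $A$ as in Observation~\ref{obs:swap}. The statistics therefore change as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c}
 & \dis & \length & \reflength & \gap\\
\hline
y < z & 0 & -(2A+1) & 1 & 2A\\
y > z & 2(A+B+1) & 2A+1 & 1 & 2B
\end{array}$$
In the first row, $A$ counts the $x$ with $y < x < z < \tau(x)$. In the second, $B$ counts the $x$ with $y > x > z > \tau(x)$. No such $x$ is fixed by $\tau$, so by \eqref{eqn:tau} these are exactly the $x$ for which $(x,y,z)$ is a crossing of $\sigma$.
\end{proof}

\begin{example}\label{ex:running}
Let $\sigma = 3462715 = (42)(613)(75)$, so that $\Phi(\sigma) = 4261375$. The steps of the proof are shown below, with fixed points omitted from the cycle notation.
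$$\begin{array}{c|l|c|ccc|c|c}
k & \text{cycles} & \sigma^{(k)} & \dis & \length & \reflength & \gap & \text{new crossing}\\
\hline
1 & & 1234567 & 0 & 0 & 0 & 0 & \\
2,3 & (42) & 1432567 & 4 & 3 & 1 & 0 & \\
4 & (42)(61) & 6432517 & 14 & 12 & 2 & 0 & \\
5,6 & (42)(613) & 3462517 & 14 & 9 & 3 & 2 & (2,1,3)\\
7 & (42)(613)(75) & 3462715 & 18 & 10 & 4 & 4 & (6,7,5)
\end{array}$$
\end{example}

Upward crossings are precisely the occurrences of the arrow pattern in \cite[Corollary 4.6]{BT}, and we will see next that downward crossings are the occurrences of $\PatC$. So Theorem~\ref{thm:gap} is the identity in that corollary, with a new proof.

\section{Characterizing shallowness by patterns}\label{sec:shallow}

It remains to describe crossings without reference to $\sigma(x)$. This step is a condensed form of the corresponding argument in \cite{BT}, whose cases are absorbed by Observation~\ref{obs:min}.

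\begin{theorem}[{\cite[Theorem 4.7]{BT}}]\label{thm:shallow}
A permutation $\sigma$ is shallow if and only if $\Phi(\sigma)$ avoids $\PatA$, $\PatB$, and $\PatC$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gap}, $\sigma$ is shallow if and only if it has no crossings. Let $x$ be to the left of an adjacent pair $yz$ in $\Phi(\sigma)$, and write $\sigma(x) = \min\{a,b\}$ as in Observation~\ref{obs:min}.

Since $a \ge x$, the triple $(x,y,z)$ is a downward crossing if and only if $y > x > z > b$. These inequalities force $b \ne y$, and say that $\underline{xb}\,\underline{yz}$ is an occurrence of $\PatC$.

The triple is an upward crossing if and only if $y < x < z < \min\{a,b\}$. These inequalities force $a \ne x$ and $b \ne y$, and say that $\underline{a}\,\underline{xb}\,\underline{yz}$ is an occurrence of $\PatA$ or $\PatB$. Conversely, any occurrence $\underline{a'}\,\underline{xb}\,\underline{yz}$ of either pattern has $a \ge a' > z$, and so gives an upward crossing.
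\end{proof}

In Example~\ref{ex:running}, the two crossings correspond to the occurrence $\underline{4}\,\underline{26}\,\underline{13}$ of $\PatB$ and the occurrence $\underline{61}\,\underline{75}$ of $\PatC$.

\section{Cycles and involutions}\label{sec:special}

The descriptions of shallow cycles and involutions in \cite[Corollaries 5.1 and 5.4]{BT} follow by counting crossings.

\begin{corollary}
If $\sigma \in \symm_n$ is an $n$-cycle, then $\gap(\sigma)/2$ is the total number of occurrences of $\PatC$ and $\PatD$ in $\Phi(\sigma)$. If $\sigma$ is an involution, then $\gap(\sigma)/2$ is the number of pairs of $2$-cycles $(x\ b)$ and $(y\ z)$ with $b < z < x < y$.
\end{corollary}

\begin{proof}
For an $n$-cycle, we always have $a = n$ in the proof of Theorem~\ref{thm:shallow}, so the upward crossings correspond to the occurrences of $\PatD$. For an involution, the descents of $\Phi(\sigma)$ are the $2$-cycles, so the downward crossings correspond to the stated pairs. Every ascent ends at a left-to-right maximum, where no crossing can end, so there are no upward crossings.
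\end{proof}

\section{A further direction}\label{sec:future}

Depth is defined in every Coxeter group \cite{PT}, and it has explicit formulas in types $B$ and $D$ \cite{BBNW}. It would be interesting to know whether the cycles of a signed permutation can be read in an order for which the analogous gap again grows, letter by letter, by a count of crossings.

\begin{thebibliography}{99}

\bibitem{BS} E.~Babson and E.~Steingr\'imsson, Generalized permutation patterns and a classification of the Mahonian statistics, \emph{S\'em.\ Lothar.\ Combin.} \textbf{44} (2000), B44b.

\bibitem{BBNW} E.~Bagno, R.~Biagioli, M.~Novick, and A.~Woo, Depth in classical Coxeter groups, \emph{J.\ Algebraic Combin.} \textbf{44} (2016), 645--676.

\bibitem{BT} Y.~Berman and B.~E.~Tenner, Pattern-functions, statistics, and shallow permutations, \emph{Electron.\ J.\ Combin.} \textbf{29}(4) (2022); arXiv:2110.11146. We use the arXiv numbering; Theorem 4.7 is Theorem 23 in the journal.

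\bibitem{CM1} C.~Cornwell and N.~McNew, Unknotted cycles, arXiv:2007.04917.

\bibitem{CM2} C.~Cornwell and N.~McNew, Links and the Diaconis--Graham inequality, arXiv:2404.16755.

\bibitem{corteel} S.~Corteel, Crossings and alignments of permutations, \emph{Adv.\ in Appl.\ Math.} \textbf{38} (2007), 149--163.

\bibitem{DG} P.~Diaconis and R.~L.~Graham, Spearman's footrule as a measure of disarray, \emph{J.\ Roy.\ Statist.\ Soc.\ Ser.\ B} \textbf{39} (1977), 262--268.

\bibitem{EQR} S.~Elizalde, J.~Quail, and P.~Rombach, Cycle-avoidance in permutations, arXiv:2612.29990.

\bibitem{HM} P.~Hadjicostas and C.~Monico, A re-examination of the Diaconis--Graham inequality, \emph{J.\ Combin.\ Math.\ Combin.\ Comput.} \textbf{87} (2013), 275--295.

\bibitem{PT} T.~K.~Petersen and B.~E.~Tenner, The depth of a permutation, \emph{J.\ Comb.} \textbf{6} (2015), 145--178.

\bibitem{EC1} R.~P.~Stanley, \emph{Enumerative Combinatorics, Volume 1}, 2nd ed., Cambridge University Press, 2012.

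\bibitem{woo} A.~Woo, The shallow permutations are the unlinked permutations, arXiv:2201.12949.

\end{thebibliography}

\end{document}
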